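\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathrm E}

\title{An Elementary Gap Estimate for Horoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Stancu and Wei conjectured that the fundamental gap of a horoconvex domain in hyperbolic space has a positive lower bound depending only on the dimension and the diameter $D$. Khan and Tuerkoen proved this using conformal log-concavity estimates and coupled diffusions. We give a short proof which combines a Hardy inequality near the boundary with the Harnack and Poincar\'e inequalities in the interior. The same proof yields the optimal decay rate $D^{-3}$ for large domains, with an effective constant. We also prove a gap comparison for conformally flat metrics, and deduce a lower bound of order $D^{-2}(1+D)^{-1}$ for all diameters.
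\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the fundamental gap estimate for horoconvex domains in hyperbolic space $\HH^N$, $N\geq2$. For a bounded domain $\Omega$ in a Riemannian manifold, let $\lambda_1<\lambda_2\leq\cdots$ be the eigenvalues of
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),
\]
and let $u_1>0,u_2,\dots$ be orthonormal eigenfunctions. The quantity $\Gamma(\Omega)=\lambda_2-\lambda_1$ is called the \emph{fundamental gap}.

When $\Omega\subset\mathbb R^N$ is convex with diameter $D$, Singer, Wong, Yau and Yau \cite{SWYY} showed that $\Gamma(\Omega)\geq\pi^2/(4D^2)$, and Andrews and Clutterbuck \cite{AC} obtained the sharp bound $3\pi^2/D^2$. Nothing of this kind is true for convex domains in $\HH^N$, where Bourni et al.\ \cite{BCNSWW} found examples with any prescribed diameter and arbitrarily small gap. Nguyen, Stancu and Wei \cite{NSW} proposed replacing convexity by \emph{horoconvexity} (Definition \ref{def:horo}).

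\begin{conj}[\cite{NSW}]\label{conj}
For each $N\geq 2$ and $D>0$ there is $c(N,D)>0$ such that every horoconvex domain $\Omega\subset\HH^N$ of diameter $D$ has $\Gamma(\Omega)\geq c(N,D)$.
\end{conj}

Khan, Saha and Tuerkoen \cite{KST} treated small domains in $\HH^2$, and the full conjecture is the main result of Khan and Tuerkoen \cite[Theorem 1.2]{KT}. Their proof passes to the Poincar\'e ball, establishes a modulus of log-concavity for the first eigenfunction by coupling diffusions, and compares with a one-dimensional model. The resulting constant decays doubly exponentially as $D\to\infty$ and also tends to zero as $D\to0$.

There has been further progress in two directions. Dai, Ennis, Nguyen and Wei \cite{DENW} and Park \cite{Park} proved that $\Gamma(\Omega)\geq c_ND^{-3}$ for sufficiently large $D$, matching the upper bound in \cite{NSW}. Both reduce the problem to a nonlocal operator on the sphere and obtain $c_N$ by compactness. Log-concavity of $u_1$ itself, which is another route to gap estimates, was proved by Wei and Xiao \cite{WX} for small horoconvex domains, by Dai, Ennis, Nguyen and Wei \cite{DENW2} in $\HH^2$, and by Zhang and Zhou \cite{ZZ} for smooth horoconvex domains in every dimension.

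Our main result gives the conjecture and the rate $D^{-3}$ by a single argument. It uses no concavity property of eigenfunctions, no asymptotic analysis and no boundary regularity.

\begin{thm}\label{thm:main}
There is an effective constant $C_N$ such that every horoconvex domain $\Omega\subset\HH^N$ of diameter $D\in(0,\infty)$ satisfies
\[
\Gamma(\Omega)\geq\frac{\exp\bigl(-C_N(1+1/D)\bigr)}{D^2(1+D)}.
\]
In particular, Conjecture \ref{conj} is true.
\end{thm}

The idea is to divide $\Omega$ into a collar along the boundary and a convex core. If the gap were very small, then $u_2/u_1$ would be nearly equal to a constant $c$ on the core, so $u_2-cu_1$ would live almost entirely in the collar. A Hardy inequality shows that the collar is too thin to carry a function with so little energy.

Combining a local Poincar\'e inequality with an estimate outside a compact set is the Lyapunov function method of Bakry, Barthe, Cattiaux and Guillin \cite{BBCG}. Gap estimates based on the weight $u_1^2$ and pointwise control of $u_1$ appear in the work of Kirsch and Simon \cite{KS}, and, under a rolling ball condition, in \cite{OSW,RRWW}. What we add is the observation that horoconvexity allows the collar to be so wide that the diameter of the core is bounded in terms of $N$ alone.

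A separate short argument applies to conformally flat metrics, which were also studied in \cite{KT}. It is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:conf}
Let $\Omega\subset\mathbb R^N$ be a bounded convex domain with Euclidean diameter $D_\E$ and Euclidean gap $\Gamma_\E$. Let $g=\rho\,g_\E$, where $\rho$ is smooth and positive near $\overline\Omega$, and let $R_g$ be its scalar curvature. Then
\[
\Gamma(\Omega,g)\geq\frac{\Gamma_\E}{\sup_\Omega\rho}\exp\Bigl(-\frac{D_\E^2}{4}\osc_\Omega W\Bigr),\qquad\text{where } W=\rho\Bigl(\lambda_1(\Omega,g)+\frac{N-2}{4(N-1)}R_g\Bigr).
\]
\end{thm}

This removes the loss in Theorem \ref{thm:main} as $D\to0$.

\begin{cor}\label{cor}
There is an effective constant $c_N>0$ such that every horoconvex domain $\Omega\subset\HH^N$ of diameter at most $D$ satisfies
\[
\Gamma(\Omega)\geq\frac{c_N}{D^2(1+D)}.
\]
\end{cor}

Geodesic balls show that this order cannot be improved, by Euclidean scaling as $D\to0$ and by \cite{NSW} as $D\to\infty$. The orders at the two ends were already known (see \cite{KT,WX} and \cite{DENW,Park}). Our contribution is the proof, and the effective constant for large $D$.

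\subsection{Overview of the Paper}
Section \ref{sec:background} proves two lemmas on horoconvex domains and states the two classical inequalities that we quote. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:conf} proves Theorem \ref{thm:conf} and Corollary \ref{cor}.

\section{Background and Preliminaries}\label{sec:background}

Throughout, $C$ denotes an effective positive constant which depends only on $N$ and may change from line to line. We set
\[
a=\frac{N-1}{2},\qquad A=6a^2.
\]

\subsection{Horoballs and the distance to the boundary}

A horoball is a set which, after an isometry, is $\{x_N>1\}$ in the upper half-space model. The signed distance to its boundary is then $\beta=\log x_N$. This function satisfies $|\nabla\beta|=1$ and $\Delta\beta=-2a$, and $(e^{-\beta})''=e^{-\beta}$ along every unit speed geodesic. Consequently, the sets $\{\beta>t\}$ are convex, and the midpoint $m$ of any two points $x,y$ satisfies
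\begin{equation}\label{eq:cosh}
e^{-\beta(x)}+e^{-\beta(y)}=2\cosh\bigl(\tfrac12d(x,y)\bigr)\,e^{-\beta(m)}.
\end{equation}

\begin{defn}\label{def:horo}
A domain $\Omega\subset\HH^N$ is \emph{horoconvex} if each $p\in\partial\Omega$ lies on the boundary of a horoball $\{\beta_p>0\}$ containing $\Omega$.
\end{defn}

Fix a horoconvex domain $\Omega$ of diameter $D<\infty$. It is convex, since a geodesic segment with endpoints in $\Omega$ stays in all of these horoballs and so misses $\partial\Omega$. Let $\delta=d(\cdot,\partial\Omega)$ on $\Omega$, and let $r=\max\delta\leq D/2$ be the inradius. Recall that $|\nabla\delta|=1$ almost everywhere.

\begin{lem}\label{lem:delta}
We have $\Delta\delta\leq-2a$ in the sense of distributions, and the sets $\{\delta>t\}$ are convex. If $m$ is the midpoint of $x,y\in\Omega$, then
\begin{equation}\label{eq:mid}
\delta(m)\geq\min\{\delta(x),\delta(y)\}+\log\cosh\bigl(\tfrac12d(x,y)\bigr).
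\end{equation}
\end{lem}

\begin{proof}
Since $\Omega\subset\{\beta_p>0\}$, we have $\delta\leq\beta_p$ on $\Omega$. If $p$ is a boundary point nearest to $x$, then $\beta_p(x)\leq d(x,p)=\delta(x)$. Hence
\[
\delta=\min_{p\in\partial\Omega}\beta_p\quad\text{on }\Omega.
\]
This gives the convexity of $\{\delta>t\}$ and, by \eqref{eq:cosh}, the inequality \eqref{eq:mid}. The $\beta_p$ are $1$-Lipschitz, so $\delta$ is a uniform limit of minima of finitely many of them. Both operations preserve the distributional inequality $\Delta\beta\leq-2a$.
\end{proof}

Letting $d(x,y)\to D$ in \eqref{eq:mid} and using $\tanh s\geq s/(1+s)$, we obtain an inradius bound of the type due to Borisenko and Miquel \cite{BM}:
\begin{equation}\label{eq:inradius}
r\geq\log\cosh\frac D2=\int_0^{D/2}\tanh s\,ds\geq\frac{D^2}{8+4D}.
\end{equation}

\subsection{An upper bound for the first eigenvalue}

The next lemma is a standard test function estimate on the inscribed ball (cf.\ \cite{Savo}).

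\begin{lem}\label{lem:ball}
We have $\displaystyle\lambda_1\leq a^2+\frac{\pi^2}{r^2}\Bigl(1+\frac{A}{1+r}\Bigr)$.
\end{lem}

\begin{proof}
Let $s$ be the distance from the center of an inscribed ball of radius $r$. For $y\in C_c^\infty(0,r)$, take $y(s)/\sinh^as$ in the Rayleigh quotient. The volume density is $\sinh^{2a}s$, and $(\sinh^as)''/\sinh^as=a^2+a(a-1)/\sinh^2s$. So an integration by parts gives
\[
(\lambda_1-a^2)\int_0^ry^2\,ds\leq\int_0^r\Bigl((y')^2+\frac{a^2y^2}{\sinh^2s}\Bigr)ds.
\]
Both sides are continuous on $H^1_0(0,r)$, so we may take $y=\sin(\pi s/r)\leq\pi s/r$. The lemma follows because $\int_0^ry^2\,ds=r/2$ and $\int_0^rs^2/\sinh^2s\,ds\leq\min\{r,\pi^2/6\}\leq3r/(1+r)$.
\end{proof}

\subsection{The Harnack and Poincar\'e inequalities}

The gradient estimate of Cheng and Yau \cite{CY} states that a positive harmonic function $h$ on a ball $B(z,s)$ in a complete $n$-manifold with $\Ric\geq-(n-1)$ satisfies $|\nabla\log h|(z)\leq C_n(1+1/s)$. Applied to the harmonic function $u_1(x)e^{\sqrt{\lambda_1}\tau}$ on $\Omega\times\mathbb R\subset\HH^N\times\mathbb R$, it gives
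\begin{equation}\label{eq:CY}
|\nabla\log u_1|\leq C(1+1/\delta)\quad\text{in }\Omega.
\end{equation}

The Poincar\'e inequality \cite{PW,Beb} states that each $w\in H^1(K)$ on a bounded convex domain $K\subset\mathbb R^N$ satisfies $\min_c\int_K(w-c)^2\leq\pi^{-2}(\diam K)^2\int_K|\nabla w|^2$. Suppose instead that $K\subset\HH^N$ is convex with diameter at most $L$. In the Klein model centered at a point of $K$, the set $K$ is Euclidean convex and the metric lies between $g_\E$ and $(\cosh L)^4g_\E$. Therefore
\begin{equation}\label{eq:PW}
\min_{c\in\mathbb R}\int_K(w-c)^2\leq C(N,L)\int_K|\nabla w|^2.
\end{equation}

\section{Proof of Theorem \ref{thm:main} via a Hardy Inequality}\label{sec:proof}

\subsection{The collar}

Define
\[
k=\frac\pi r\Bigl(1+\frac A{1+r}\Bigr),\qquad\Lambda=a^2+k^2,\qquad t=\frac{\pi-\arctan(k/a)}{k}.
\]
Thus $t$ is the first positive zero of $a+k\cot(ks)$, and $0<t<r$. We chose $k$ so that Lemma \ref{lem:ball} gives
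\begin{equation}\label{eq:margin}
\Lambda-\lambda_1\geq\frac{\pi^2A}{r^2(1+r)}\geq\frac1{D^2(1+D)}.
\end{equation}
We call $K=\{\delta>t\}$ the \emph{core} and $\Omega\setminus K$ the \emph{collar}. The following is the usual derivation of Hardy's inequality from a superharmonic distance function (see \cite{BFT}), with a comparison function as in Kasue's eigenvalue estimate \cite{Kasue}.

\begin{prop}\label{prop:collar}
Every $v\in H^1_0(\Omega)$ satisfies $\displaystyle\int_\Omega|\nabla v|^2\geq\Lambda\int_{\Omega\setminus K}v^2$.
\end{prop}

\begin{proof}
By density, we may assume that $v\in C_c^\infty(\Omega)$. Let $\theta(s)=a+k\cot(ks)$ for $0<s\leq t$ and $\theta(s)=0$ for $s\geq t$. This function is nonnegative and locally Lipschitz, and $2a\theta-\theta'-\theta^2=\Lambda$ on $(0,t)$. Testing $\Delta\delta\leq-2a$ against $\theta(\delta)v^2$, we find
\[
2a\int_\Omega\theta(\delta)v^2\leq\int_\Omega\Bigl(\theta'(\delta)v^2+2\theta(\delta)v\langle\nabla\delta,\nabla v\rangle\Bigr)\leq\int_\Omega\Bigl(\theta'(\delta)v^2+\theta(\delta)^2v^2+|\nabla v|^2\Bigr).
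\]
Rearranging gives the claim, as $\{\delta=t\}$ has measure zero.
\end{proof}

\subsection{The core}

\begin{prop}\label{prop:core}
There is $c\in\mathbb R$ such that $\displaystyle\int_K(u_2-cu_1)^2\leq e^{C(1+1/D)}\,\Gamma(\Omega)$.
\end{prop}

\begin{proof}
We first bound the size of $K$. Since $\arctan(k/a)\leq\min\{\pi/2,k/a\}$,
\[
t\geq\frac\pi{2k}\geq\frac r{2(1+A)},\qquad r-t\leq r-\frac\pi k+\frac1a=\frac{Ar}{1+r+A}+\frac1a\leq A+2.
\]
For $x,y\in K$, inequality \eqref{eq:mid} gives $\log\cosh(\frac12d(x,y))\leq r-t$. Hence the convex set $K$ has diameter at most $\min\{2A+6,D\}$. By \eqref{eq:CY} and \eqref{eq:inradius},
\begin{equation}\label{eq:harnack}
\osc_K\log u_1\leq C\Bigl(1+\frac1r\Bigr)\min\{1,D\}\leq C\Bigl(1+\frac1D\Bigr).
\end{equation}

Next, for $v\in C_c^\infty(\Omega)$, an integration by parts gives
\[
\int_\Omega\bigl(|\nabla v|^2-\lambda_1v^2\bigr)=\int_\Omega u_1^2\,|\nabla(v/u_1)|^2\geq\int_Ku_1^2\,|\nabla(v/u_1)|^2.
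\]
As $\overline K$ is a compact subset of $\Omega$, we may let $v\to u_2$ in $H^1_0(\Omega)$. So $w=u_2/u_1$ satisfies $\int_Ku_1^2|\nabla w|^2\leq\Gamma(\Omega)$. Taking $c$ from \eqref{eq:PW} with $L=2A+6$, we get
\[
\int_Ku_1^2(w-c)^2\leq C\,\frac{\sup_Ku_1^2}{\inf_Ku_1^2}\int_Ku_1^2|\nabla w|^2,
\]
and the proposition follows from \eqref{eq:harnack}.
\end{proof}

\subsection{The gap estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v=u_2-cu_1$, with $c$ as in Proposition \ref{prop:core}. By orthonormality, $\int_\Omega v^2\geq1$ and $\int_\Omega(|\nabla v|^2-\lambda_1v^2)=\Gamma(\Omega)$. Propositions \ref{prop:collar} and \ref{prop:core} then give
\[
\Lambda-\lambda_1\leq(\Lambda-\lambda_1)\int_\Omega v^2\leq\int_\Omega\bigl(|\nabla v|^2-\lambda_1v^2\bigr)+\Lambda\int_Kv^2\leq\bigl(1+\Lambda e^{C(1+1/D)}\bigr)\Gamma(\Omega).
\]
By \eqref{eq:inradius}, we have $\Lambda\leq C(1+1/r)^2\leq C(1+1/D)^4\leq Ce^{4/D}$. The theorem now follows from \eqref{eq:margin}.
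\end{proof}

\section{Conformally Flat Metrics and Small Domains}\label{sec:conf}

In this section, derivatives and integrals are Euclidean. We compare the first eigenfunction with its Euclidean counterpart using a two-point maximum principle in the style of \cite{IL,AC}, and then change the weight in a Poincar\'e inequality as in \cite{HS,KS}. We use the theorem of Brascamp and Lieb \cite{BL} that the first Dirichlet eigenfunction of a bounded convex domain in $\mathbb R^N$ is log-concave.

\subsection{A gap comparison}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Dirichlet eigenvalues converge under an increasing exhaustion of the domain, so we may assume that $\Omega$ is smooth and strictly convex. By the covariance of the conformal Laplacian, the functions $U_i=\rho^{(N-2)/4}u_i$ satisfy
\begin{equation}\label{eq:conf}
-\Delta U_1=WU_1,\qquad-\Delta U_2=\bigl(W+\Gamma(\Omega,g)\rho\bigr)U_2,\qquad\int_\Omega\rho U_1U_2=0.
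\end{equation}
Let $\phi>0$ be the first Euclidean Dirichlet eigenfunction, with eigenvalue $\mu$. By Hopf's lemma, $f=\log(U_1/\phi)$ and $w=U_2/U_1$ are smooth on $\overline\Omega$. Moreover,
\begin{equation}\label{eq:f}
\Delta f+|\nabla f|^2+2\langle\nabla\log\phi,\nabla f\rangle=\mu-W.
\end{equation}
Multiplying by $\phi$ and restricting to $\partial\Omega$ shows that $\partial_\nu f=0$, where $\nu$ is the outward normal. We claim that
\begin{equation}\label{eq:osc}
\osc_\Omega f\leq\tfrac18D_\E^2\osc_\Omega W.
\end{equation}

Fix $M>\osc_\Omega W$ and $\ell>D_\E$, and let $\omega(s)=Ms(2\ell-s)/8$. Then $\omega'>0$ on $[0,D_\E]$. Suppose that $f(x)-f(y)-\omega(|x-y|)$ has a positive maximum on $\overline\Omega\times\overline\Omega$ at $(x,y)$. Then $x\neq y$, and we set $e=(x-y)/|x-y|$. If $x\in\partial\Omega$, the outward derivative in $x$ equals $-\omega'\langle e,\nu\rangle$. This is negative by strict convexity, which is impossible at a maximum. Likewise $y\notin\partial\Omega$.

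Thus $\nabla f(x)=\nabla f(y)=\omega'e$. Complete $e$ to an orthonormal basis by $e_1,\dots,e_{N-1}$. Adding the second derivatives in the directions $(e_i,e_i)$ and $(e,-e)$ gives $\Delta f(x)-\Delta f(y)\leq4\omega''=-M$. By \eqref{eq:f} and the concavity of $\log\phi$,
\[
W(y)-W(x)\leq-M+2\omega'\langle\nabla\log\phi(x)-\nabla\log\phi(y),e\rangle\leq-M,
\]
contradicting the choice of $M$. Hence $\osc_\Omega f\leq M\ell^2/8$, and \eqref{eq:osc} follows.

Now choose $c$ so that $\phi(w-c)$ is orthogonal to $\phi$. The variational characterization of the second Euclidean eigenvalue gives $\Gamma_\E\int_\Omega\phi^2(w-c)^2\leq\int_\Omega\phi^2|\nabla w|^2$. By \eqref{eq:conf}, we have $\int_\Omega\rho U_1^2w=0$ and $\int_\Omega U_1^2|\nabla w|^2=\Gamma(\Omega,g)\int_\Omega\rho U_1^2w^2$. Since $U_1=e^f\phi$,
\[
\int_\Omega\rho U_1^2w^2\leq\int_\Omega\rho U_1^2(w-c)^2\leq\frac{\sup_\Omega\rho}{\Gamma_\E}\,e^{2\osc_\Omega f}\,\Gamma(\Omega,g)\int_\Omega\rho U_1^2w^2.
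\]
Together with \eqref{eq:osc}, this proves the theorem.
\end{proof}

\subsection{Horoconvex domains of small diameter}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound is decreasing in $D$, so we may assume that $D$ is the diameter. For $D\geq1$, apply Theorem \ref{thm:main}. For $D\leq1$, use the Poincar\'e ball model centered at a point of $\Omega$. Horoballs are then Euclidean balls, so $\Omega$ is Euclidean convex.

At hyperbolic distance $s$ from the origin, the conformal factor is $\rho=4\cosh^4(s/2)$. Thus $4\leq\rho\leq4+CD^2$ on $\Omega$, and $D_\E\leq D/2$. Lemma \ref{lem:ball} and \eqref{eq:inradius} give $\lambda_1\leq CD^{-4}$. As $R_g$ is constant,
\[
D_\E^2\osc_\Omega W\leq CD^2\cdot D^{-4}\cdot D^2=C.
\]
Finally, $\Gamma_\E\geq\pi^2/(4D_\E^2)\geq\pi^2/D^2$ by \cite{SWYY}, so Theorem \ref{thm:conf} gives $\Gamma(\Omega)\geq c_N/D^2$.
\end{proof}

\end{document}
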